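\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathbb T}

\begin{document}
\title{Controlling the statistical properties of hyperbolic attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Can the statistics of a dissipative chaotic system be steered in a chosen direction by a first order change of the map? Galatolo and Pollicott showed that this is always possible for expanding circle maps, and Kloeckner did so for maps preserving a smooth volume. We treat invariant measures without a density. For every mixing hyperbolic attractor, in any dimension, a finite-codimensional space of smooth reweightings of the SRB measure can be achieved. Near a linear Anosov map all of them can. For dissipative Anosov maps of the two-torus we determine exactly which reweightings are achieved by a H\"older perturbation. Unless the SRB measure has maximal entropy, this perturbation is unique and we compute its H\"older exponent. A deformation of the cat map shows that the number of obstructions can be arbitrarily large.
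\end{abstract}

\section{Introduction}

Linear response describes how the statistics of a chaotic system react to a small change in the law of motion. For hyperbolic attractors, Ruelle \cite{R1} proved that the physical (SRB) measure is a differentiable function of the map and computed its derivative. The control problem runs the other way: the change in the statistics is given and the change in the map is sought. {\em Which changes can be produced? In how many ways, and by how regular a perturbation?}

Galatolo and Pollicott \cite{GP} introduced this problem. They proved that for an expanding circle map every sufficiently smooth first order change of the invariant density is produced by an infinite dimensional space of perturbations. Kloeckner \cite{Kl} extended the existence statement to all smooth maps preserving a smooth volume. Both arguments need a positive density. A closing remark of \cite{GP} asks about higher dimensional systems with contracting directions. There the SRB measure is typically singular, and this is the case we study.

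Let $T$ be a $C^\infty$ diffeomorphism of a closed Riemannian manifold $M$ with volume $m$. Let $\Lambda$ be a topologically mixing hyperbolic attractor, possibly all of $M$, with $u=\dim E^u\ge1$ and SRB measure $\mu$. A {\em request} is a function $g\in C^\infty(M,\mathbb R)$ with $\int g\,d\mu=0$. The measure $g\mu$ plays the role of the change of density $\rho^{(1)}$ in \cite{GP}.

We say that a continuous vector field $\epsilon$ {\em realises} $g$, or is a {\em solution}, if there are diffeomorphisms $T_\delta$, tending to $T$ in $C^\infty$ as $\delta\to0$, such that
$$
T_\delta(x)=\exp_{Tx}\big(\delta\,\epsilon(Tx)+o(\delta)\big)\quad\hbox{uniformly in }x,
$$
and whose SRB measures satisfy
$$
\int\varphi\,d\mu_\delta=\int\varphi\,(1+\delta g)\,d\mu+o(\delta)\quad\hbox{for every }\varphi\in C^\infty(M).
$$
We identify solutions which agree on $\Lambda$.

\begin{example}
If $\mu$ is a smooth volume, there is a smooth field $Y$ whose divergence with respect to $\mu$ is $-g$. Conjugating $T$ by the flow of $Y$ gives Kloeckner's solution $\epsilon=Y-T_*Y$.
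\end{example}

\begin{problem}\label{pr}
Which requests can be realised when $\mu$ has no density?
\end{problem}

The answer compares the mixing rate $\ell(g)\in[0,\infty]$ of the request with the largest rate of expansion $\chi_+$. These are defined by
$$
e^{-\ell(g)}=\sup_\varphi\limsup_{n\to\infty}\Big|\int\varphi\cdot g\circ T^n\,dm\Big|^{1/n},
\qquad
\chi_+=\lim_{n\to\infty}\frac1n\log\sup_\Lambda\|DT^n|_{E^u}\|,
$$
where $\varphi$ is smooth and compactly supported in the basin of $\Lambda$.

Theorem \ref{A} shows that $g$ has a H\"older solution whenever $\ell(g)>\chi_+$. This amounts to finitely many linear conditions on $g$, and to none near a toral automorphism (Corollary \ref{lin}). Theorem \ref{Bthm} shows that the condition is also necessary for every Anosov diffeomorphism of $\T^2$ with singular SRB measure. If that measure is not the measure of maximal entropy and $g\neq0$, the solution is unique and its H\"older exponent is exactly
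\begin{equation}\label{alpha}
\alpha(g)=\inf_{p\ {\rm periodic}}\frac{\min\{\chi^u(p),\ \ell(g)-\chi^u(p)\}}{\chi^s(p)}<1,
\end{equation}
where $\chi^u(p)>0>-\chi^s(p)$ are the Lyapunov exponents of $p$. In particular, one cannot require $\epsilon$ to be smooth in the definition above.

The closest work in method is that of Giulietti and Liverani \cite{GiL}; see also \cite{FGL}. They use renormalisation and transfer operators to solve $Vy=g$ on $\T^2$, for a field $V$ tangent to an invariant foliation, and our existence proof develops their idea. For their equation the mean is the only obstruction to a continuous solution \cite{Ba}. On $\T^2$ our equation is $Vy+\kappa y=-g$, where $\kappa$ comes from the SRB measure and is only H\"older. This roughness is what allows us to identify all the obstructions. The related problem of maximising the response of one observable is studied in \cite{FG,FP}.

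\section{Linear response for hyperbolic attractors}

We use the following classical facts \cite{Bo,KH,LMM}. The measure $\mu$ is mixing, has support $\Lambda$, and is the equilibrium state of $-\log|\det DT|_{E^u}|$. It has maximal entropy exactly when this function is cohomologous to a constant. Every unstable leaf is dense in $\Lambda$. For continuous $v$ and integrable $\varphi$ vanishing outside the basin,
\begin{equation}\label{phys}
\int\varphi\cdot v\circ T^n\,dm\to\int\varphi\,dm\int v\,d\mu .
\end{equation}

The attractor is covered by {\em boxes}. These are bi-H\"older parametrisations $\Psi:(-3,3)^u\times\Sigma\to\Lambda$ of relatively open sets, such that each $\Psi(\cdot,\sigma)$ is a smooth embedding onto an unstable plaque and $d\mu=\rho(t,\sigma)\,dt\,d\hat\mu(\sigma)$. The maps $\Psi$, $\log\rho$ and all their $t$-derivatives are bounded and H\"older. Up to constant factors, the measures $\rho\,dt$ fit together into a smooth {\em leaf measure} on each unstable leaf, and $T$ sends leaf measures to multiples of leaf measures.

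An {\em unstable field} is a continuous section $Y$ of $E^u$ over $\Lambda$. If it has continuous derivatives along the leaves, put $\dv Y=\rho^{-1}\sum_i\partial_{t_i}(\rho Y^i)$. Then
\begin{equation}\label{parts}
\int d\varphi(Y)\,d\mu=-\int\varphi\dv Y\,d\mu,\qquad \dv(T_*Y)=(\dv Y)\circ T^{-1}.
\end{equation}

We first turn Problem \ref{pr} into an equation. The use of conjugacies in part 2 is due to Kloeckner \cite{Kl}.

\begin{lemma}\label{eqn}
Let $g$ be a request.
\begin{enumerate}
\item If $\epsilon$ realises $g$, then
\begin{equation}\label{E}
\int d\varphi(\epsilon)\,d\mu=\int(\varphi-\varphi\circ T)\,g\,d\mu\quad\hbox{for all }\varphi\in C^\infty(M).
\end{equation}
\item If $Y$ is a continuous vector field on $M$ and
\begin{equation}\label{Y}
\int d\varphi(Y)\,d\mu=\int\varphi\, g\,d\mu\quad\hbox{for all }\varphi\in C^\infty(M),
\end{equation}
then $\epsilon=Y-T_*Y$ realises $g$.
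\item If an unstable field $\epsilon$ satisfies (\ref{E}), then $Y=-\sum_{n\ge1}T_*^{-n}\epsilon$ satisfies (\ref{Y}).
\end{enumerate}
\end{lemma}

\begin{proof}
By invariance of $\mu_\delta$ and $\mu$,
$$
\int(\varphi\circ T_\delta-\varphi\circ T)\,d\mu_\delta=\int(\varphi-\varphi\circ T)\,d(\mu_\delta-\mu).
$$
Dividing by $\delta$ and letting $\delta\to0$ proves part 1.

For part 2, let $Y_\delta$ be a mollification of $Y$ at scale $1/|\log|\delta||$. Then $Y_\delta\to Y$ uniformly and $h_\delta(x)=\exp_x(\delta Y_\delta(x))$ tends to the identity in $C^\infty$. Put $T_\delta=h_\delta\circ T\circ h_\delta^{-1}$, so that $\mu_\delta=(h_\delta)_*\mu$. Both required expansions follow from $h_\delta^{\pm1}(x)=\exp_x(\pm\delta Y(x)+o(\delta))$.

In part 3 the series converges uniformly. Applying (\ref{E}) to $\varphi\circ T^{-n}$ and summing gives $\int d\varphi(Y)\,d\mu=\lim_N\int(\varphi-\varphi\circ T^{-N})g\,d\mu$. By mixing this is $\int\varphi g\,d\mu$.
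\end{proof}

Next we need a space on which composition with $T$ has small essential spectrum. Such spaces are well known \cite{GL,BT,FRS}. We include a short construction, in the manner of \cite{BT,FRS}, because we also need to integrate over plaques.

Fix a small open neighbourhood $U$ of $\Lambda$ with $T(\overline U)\subset U$, and $\zeta\in C^\infty_c(U)$ equal to $1$ on $T(\overline U)$. Let $Kv=\zeta\cdot v\circ T$, so that $K^nv=\zeta\cdot v\circ T^n$ for $n\geq1$. Extend the hyperbolic splitting continuously to $\overline U$. A $u$-dimensional disc in $U$ is {\em admissible} if its tangent spaces are within a small fixed angle of $E^u$.

\begin{proposition}\label{space}
For every $\theta>0$ there are an integer $k$ and a Hilbert space $\B$, with continuous inclusions $C^\infty(M)\subset\B\subset\mathcal D'(M)$, having the following properties.
\begin{enumerate}
\item $K$ is bounded on $\B$, with essential spectral radius less than $\theta$.
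\item Let $v\in C^\infty(M)$. Regard $G_v(c,\varphi)=\int\varphi(t)\,v(c(t))\,dt$ as a function of an admissible parametrised disc $c\in C^k$ and a compactly supported $\varphi\in C^k$. Then $G_v$ and its first two derivatives are bounded by $C\|v\|_\B$. The constant is uniform while $c,\varphi$ are bounded in $C^k$ and $Dc$ is bounded below.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F\xi=\xi\circ DT^{-1}$ be the action on covectors. Hyperbolicity gives $\lambda>1$ and closed symmetric cone fields $C_+,C_-$ over $\overline U$, around the annihilators of $E^u,E^s$ respectively, as follows. Their interiors cover the nonzero covectors, the conormals of admissible discs stay away from $C_-$, and for $\xi\neq0$ and $n\ge1$,
$$
\begin{aligned}
\xi\in C_+&\ \Longrightarrow\ F^n\xi\notin C_-\ \hbox{ and }\ |\xi|\le C\lambda^{-n}|F^n\xi|,\\
F^n\xi\in C_-&\ \Longrightarrow\ |F^n\xi|\le C\lambda^{-n}|\xi| .
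\end{aligned}
$$
Choose a classical pseudodifferential operator $P$ of order $0$ such that, over $\overline U$, $P$ is microsupported in $C_-$ and $A=I-P^2$ is microsupported in $C_+$. For large $s$, let $\B$ be the closure of the image of $C^\infty(M)$ under $v\mapsto(Av,Pv)\in H^s\oplus H^{-s}$. Since $v=Av+P(Pv)$, this is a space of distributions, and $K^n$ is the restriction to $\B$ of
$$
\begin{pmatrix}AK^n&AK^nP\\ PK^n&PK^nP\end{pmatrix}.
$$

The entry $AK^nP$ is smoothing by the first cone property, and $PK^n:H^s\to H^{-s}$ is compact. Conjugate the diagonal entries to $L^2$ by $(1-\Delta)^{\pm s/2}$. Each becomes composition with $T^n$, of norm at most $C_0^n$, followed by an operator of order $0$. The principal symbols are bounded by a constant times $(|\xi|/|F^n\xi|)^s$ with $\xi\in C_+$, and $(|F^n\xi|/|\xi|)^s$ with $F^n\xi\in C_-$, respectively. The essential norm of an operator of order $0$ is the supremum of the modulus of its principal symbol. Hence $K^n$ has essential norm at most $C_s(C_0\lambda^{-s})^n$. Taking $s$ large proves part 1.

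In charts, $G_v$ and its first two derivatives are sums of integrals $\int\tilde\varphi\cdot(Dv)\circ c\,dt$, where $D$ is a differential operator of order at most $2$ and $\tilde\varphi$ is bounded in $C^k$. Write $v=Av+P(Pv)$. The first term is controlled by the embedding $H^s\subset C^2$. The second contributes $\langle Pv,(DP)^t\nu\rangle$, where $\nu=c_*(\tilde\varphi\,dt)$. After localising, integration by parts gives $\hat\nu(\xi)=O(|\xi|^{1-k})$ away from the conormal directions of $c$, and so on a conic neighbourhood of $C_-$. Thus $(DP)^t\nu$ is bounded in $H^s$ if $k$ is large.
\end{proof}

\begin{cor}\label{spec}
Let $\theta,\B$ be as above. For $g\in C^\infty(M)$ put $\vartheta=e^{-\ell(g)}$.
\begin{enumerate}
\item The functions with $\vartheta<\theta$ form a closed subspace of finite codimension, and they satisfy $\|K^ng\|_\B=O(\theta^n)$.
\item If $\vartheta\ge\theta$, there is $r\ge0$ such that, with $b_n=(n+1)^r\vartheta^n$, the sequence $K^ng/b_n$ is bounded in $\B$ and has no subsequence tending to $0$ in $\mathcal D'(M)$.
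\end{enumerate}
\end{cor}

\begin{proof}
The spectral projector $\Pi$ of $K$ for $\{|z|\ge\theta\}$ has finite rank, and $\|K^n(I-\Pi)\|=O(\theta_1^n)$ for some $\theta_1<\theta$. If $\Pi g\ne0$, the Jordan form gives $\|K^n\Pi g\|_\B\asymp(n+1)^r|z|^n$ for some $|z|\ge\theta$. On the range of $\Pi$, finitely many test functions define an equivalent norm. Finally, an iterate of $T$ takes any compact subset of the basin into $T(U)$, so $\zeta$ does not affect $\ell(g)$. Hence $\vartheta<\theta$ if $\Pi g=0$, and $\vartheta=|z|$ otherwise.
\end{proof}

\section{The divergence operator along unstable leaves}

Equation (\ref{Y}) asks for a field with divergence $-g$. The next proposition inverts the divergence up to a smoothing operator $S$, and compares $S$ with its conjugate by $T$.

\begin{proposition}\label{hom}
There are linear operators $S,B,Q$ on $C^\infty(M)$, depending only on values on $\Lambda$, such that $Sv$ is a function on $\Lambda$, $Bv$ and $Qv$ are leafwise smooth unstable fields, and
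\begin{equation}\label{homeq}
\dv Bv=v-Sv,\qquad \dv Qv=Sv-S(v\circ T)\circ T^{-1}.
\end{equation}
For each space $\B$ of Proposition \ref{space} there is $\gamma>0$ such that
\begin{equation}\label{homest}
\|Bv\|_{C^\gamma}\le C\|v\|_{C^1},\qquad \|Sv\|_{C^\gamma}+\|Qv\|_{C^\gamma}\le C\|v\|_\B .
\end{equation}
If the boxes are bi-Lipschitz, we may take any $\gamma<1$ for which $\Psi$, $\rho$ and all their $t$-derivatives are $\gamma$-H\"older.
\end{proposition}

\begin{proof}
Take finitely many boxes $\Psi_j$ whose parts with $t\in(-1,1)^u$ cover $\Lambda$. Take $\eta_j\in C^\infty(M)$ which restrict to a partition of unity subordinate to this cover. Let $\beta$ be a smooth probability density on $\mathbb R^u$ supported very close to $0$, and put
$$
Sv=\sum_j\rho_j^{-1}\,\beta*(\rho_j\eta_jv),\qquad S'v=S(v\circ T)\circ T^{-1}.
$$
The $j$th term is a convolution in $t$ in the $j$th box, extended by zero. Both operators act leaf by leaf, enlarge supports only slightly, and preserve integrals against the leaf measures. Therefore $(I-S)(\eta_jv)$ and $(S-S')(\eta_jv)$ are compactly supported in the $j$th box, vanish unless $t\in[-2,2]^u$, and have zero integral against $\rho_j\,dt$ on each plaque.

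Fix $\phi\in C_c^\infty(-2,2)$ of integral $1$. For $f$ supported in $[-2,2]^u$ with $\int f=0$, put $f_0=f$ and
$$
f_i=\phi(t_1)\cdots\phi(t_i)\int f\,dt_1\cdots dt_i,\qquad (Hf)^i=\int_{-3}^{t_i}(f_{i-1}-f_i)\,dt_i .
$$
Then $Hf$ is supported in $[-2,2]^u$ and $\sum_i\partial_{t_i}(Hf)^i=f$. Let $H_jf=\rho_j^{-1}H(\rho_jf)$ in the $j$th box, and define
$$
Bv=\sum_jH_j(I-S)(\eta_jv),\qquad Qv=\sum_jH_j(S-S')(\eta_jv).
$$
This gives (\ref{homeq}).

At a given point, each term of $S(\eta_jv)$ or $S'(\eta_jv)$ has the form $G_v(c,\varphi)$. The plaque $c$ and the weight $\varphi$ are H\"older functions of the point, with values in $C^k$. By Proposition \ref{space}, these terms have H\"older norm at most $C\|v\|_\B$. Their H\"older norm is also at most $C\|v\|_{C^1}$. The operators $H_j$ are bounded on H\"older functions of $(t,\sigma)$. Passing between $\Lambda$ and the boxes multiplies the exponent by a fixed factor, which is $1$ for bi-Lipschitz boxes. This proves the estimates.
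\end{proof}

When $\mu$ has small dimension, nothing is lost by working with unstable fields.

\begin{definition}
The measure $\mu$ is {\em thin} if it is carried by a set of zero $(u+1)$-dimensional Hausdorff measure. When $\dim E^s=1$ this just means that $\mu$ is singular.
\end{definition}

\begin{lemma}\label{thin}
If $\mu$ is thin, every continuous field satisfying (\ref{E}) is tangent to $E^u$ on $\Lambda$.
\end{lemma}

\begin{proof}
We use a theorem of De Philippis and Rindler \cite[Corollary 1.12]{DR}. Let $\nu$ be a finite measure on $\mathbb R^n$ and let $\tau_1,\dots,\tau_n$ be bounded vector fields which span $\mathbb R^n$ at $\nu$-almost every point. If the distributional divergence of each $\tau_i\nu$ is a finite measure, then $\nu$ is absolutely continuous.

Suppose that $\epsilon(x)\notin E^u(x)$ for some $x\in\Lambda$. In a box around $x$ let $Z_i=\partial_{t_i}$ for $i\le u$, and let $Z_{u+1}=\epsilon$. Choose a smooth map $\pi:M\to\mathbb R^{u+1}$ whose derivative sends the $Z_i(x)$ to the standard basis. For a bump function $\phi\ge0$ at $x$, define
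$$
\nu=\pi_*(\phi\mu)\neq0,\qquad \tau_i\nu=\pi_*(\phi\,D\pi(Z_i)\,\mu).
$$
If $\phi$ has small support, the $\tau_i$ are uniformly close to the standard basis. By (\ref{parts}) and (\ref{E}), $|\int df(\tau_i)\,d\nu|\le C\|f\|_\infty$ for all test functions $f$. So $\nu$ is absolutely continuous. But thinness implies that $\nu$ is carried by a Lebesgue null set, a contradiction.
\end{proof}

\section{The control problem}

\subsection{Existence of a solution}

\begin{thm}\label{A}
Let $\Lambda$ be a mixing hyperbolic attractor of a $C^\infty$ diffeomorphism.
\begin{enumerate}
\item Every request with $\ell(g)>\chi_+$ is realised by a H\"older vector field. These requests form a closed subspace of finite codimension.
\item If $u\ge2$, each of them has an infinite dimensional affine space of H\"older solutions.
\item If $u=1$ and $\mu$ is thin, the solutions of any request lie on a line. If moreover $\mu$ is not the measure of maximal entropy, there is at most one solution.
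\end{enumerate}
\end{thm}

\begin{proof}
The statement about codimension is part 1 of Corollary \ref{spec}. Given $g$ with $\ell(g)>\chi_+$, choose $e^{-\ell(g)}<\theta<e^{-\chi_+}$ and define
\begin{equation}\label{series}
Y=-Bg-\sum_{n\ge0}T_*^n\,Q(g\circ T^n).
\end{equation}
Since $g\circ T^n=K^ng$ on $\Lambda$, Corollary \ref{spec} and (\ref{homest}) give
\begin{equation}\label{decay}
\|S(g\circ T^n)\|_{C^\gamma}+\|Q(g\circ T^n)\|_{C^\gamma}\le C\theta^n .
\end{equation}
The terms of (\ref{series}) are thus exponentially small in the uniform norm and at most exponentially large in $C^\gamma$. By interpolation, the series converges in $C^\alpha$ for some $\alpha>0$.

Let $Y_N$ be the partial sum over $n<N$. By (\ref{parts}) and (\ref{homeq}) its divergence telescopes:
$$
-\dv Y_N=g-S(g\circ T^N)\circ T^{-N}.
$$
The right hand side tends uniformly to $g$, so $Y$ satisfies (\ref{Y}). Extend $Y$ to a H\"older field on $M$. Then Lemma \ref{eqn} proves part 1.

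If $u\ge2$, we may add to $Y$ any of the divergence free fields $\rho^{-1}(\partial_{t_2}f,-\partial_{t_1}f,0,\dots,0)$, where $f$ is smooth and $f|_\Lambda$ is compactly supported in a box. These form an infinite dimensional space. The map $I-T_*$ is injective on unstable fields because $T_*^{-n}$ contracts them. This proves part 2.

For part 3, let $Z$ be the difference of two solutions. Then $\int d\varphi(Z)\,d\mu=0$ for smooth $\varphi$, and $Z$ is an unstable field by Lemma \ref{thin}. By the superposition principle \cite[Theorem 8.2.1]{AGS}, there is a probability measure on integral curves $c:[0,1]\to M$ of $Z$ such that each $c(t)$ has law $\mu$. Almost every curve lies in $\Lambda$. Being tangent to $E^u$, it shrinks exponentially under $T^{-n}$, so it runs along an unstable leaf. Averaging $\varphi(c(1))-\varphi(c(0))$ now shows that $\int d\varphi(Z)\,d\mu=0$ for all continuous $\varphi$ on $\Lambda$ with continuous leafwise derivative.

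Writing $Z=z\,\partial_t$ in a box, we deduce that $\rho z$ is constant on plaques. As leaves are dense, $Z$ vanishes everywhere or nowhere, and any two such fields are proportional. If $Z\ne0$, then $T_*Z$ is another such field, hence a constant multiple of $Z$. So $\log\|DT|_{E^u}\|$ is cohomologous to a constant and $\mu$ has maximal entropy.
\end{proof}

\begin{cor}\label{lin}
Every hyperbolic automorphism of $\T^d$ has a $C^\infty$ neighbourhood in which $\ell(g)>2\chi_+$ for all requests. In particular, every request has a H\"older solution there.
\end{cor}

\begin{proof}
Fix $\theta\in(0,1)$. By \cite[Section 2]{GL}, there is a Banach space, with $C^\infty$ as a dense subspace, on which the transfer operators of all nearby maps have essential spectral radius less than $\theta/2$. Their eigenvalues of modulus larger than $\theta/2$, counted with multiplicity, are stable under perturbation. For the automorphism, Fourier series show that correlations of smooth functions decay superexponentially, so the only such eigenvalue is the simple eigenvalue $1$. Hence $e^{-\ell(g)}\le\theta$ for all requests of all nearby maps. As $\chi_+$ is locally bounded, it suffices to take $\theta$ small.
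\end{proof}

\subsection{Optimal regularity of solutions}

From now on $T$ is an Anosov diffeomorphism of $\T^2$. If $\mu$ is absolutely continuous, it is a smooth volume \cite{LMM} and every request has a smooth solution \cite{Kl}. Otherwise $\mu$ is singular, and Theorem \ref{A} is sharp.

\begin{thm}\label{Bthm}
Let $T$ be a $C^\infty$ Anosov diffeomorphism of $\T^2$ with singular SRB measure $\mu$, and let $g\ne0$ be a request.
\begin{enumerate}
\item $g$ has a H\"older solution if and only if $\ell(g)>\chi_+$. If $\ell(g)<\chi_+$, it has no continuous solution.
\item Suppose that $\ell(g)>\chi_+$ and that $\mu$ is not the measure of maximal entropy. Then the number $\alpha(g)$ in (\ref{alpha}) lies in $(0,1)$. The unique solution is $C^\alpha$ for every $\alpha<\alpha(g)$ and for no $\alpha>\alpha(g)$.
\end{enumerate}
\end{thm}

The proof needs some preparation and two lemmas.

\medskip\noindent{\it Periodic orbits.}
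The pairs $(\chi^u,\chi^s)$ of averaged exponents of invariant probability measures form a compact convex set $\mathcal R$, in which those of periodic orbits are dense \cite{Si}. In particular $\chi_+=\sup_p\chi^u(p)$. Since $\mu$ is singular, $\chi^u<\chi^s$ for $\mu$, and the reverse inequality holds for the SRB measure of $T^{-1}$ \cite{R2}. So $\chi^u/\chi^s$ is not constant on $\mathcal R$, and
$$
\alpha_*:=\inf_p\chi^u(p)/\chi^s(p)\in(0,1).
$$

By Sternberg's theorem \cite{St,Se}, a smooth planar saddle without resonances up to order $N$ is $C^k$ linearisable, where $N$ depends only on $k$ and on bounds for $\chi^u/\chi^s$. This excludes finitely many values of that ratio. A line which does not contain $\mathcal R$ is nowhere dense in it. Hence, for any $k$, {\em every nonempty relatively open subset of $\mathcal R$ contains the exponents of a $C^k$ linearisable periodic orbit.} If $\mu$ does not have maximal entropy, then $\chi^u$ is not constant on $\mathcal R$, and we may also avoid one given value of $\chi^u$.

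\medskip\noindent{\it Regularity of the leaves.}
The bundle $E^u$ is spanned by a unit field $V$ of class $C^{1+\alpha_0}$, for some $\alpha_0>0$ \cite{Ha}. We use flow boxes of $V$ as boxes, with $\rho(0,\sigma)=1$. Write $DT\,V=J\cdot V\circ T$ and $\psi=\log|J|$.

If $v\in C^{1+\alpha_0}$ and all the derivatives $V^iv$ are bounded, then they are all Lipschitz. Indeed, second differences of $v$ in $\sigma$ with step $\delta$ are $O(\delta^{1+\alpha_0})$, and are bounded in every $C^N$ as functions of $t$. By interpolation they are $O(\delta^{1+\alpha_0/2})$ in every $C^i$, which implies the claim. This applies to $J$, $\psi$ and the components of $V$. It follows that all $t$-derivatives of $\Psi$ are Lipschitz, and that the Jacobian of $\Psi$ has bounded $t$-derivatives of all orders.

Let $f$ be Lipschitz, $F=T^{\pm1}$ and $0<\alpha<1$. The $n$th power of $v\mapsto f\cdot v\circ F$ has the form $v\mapsto f_n\cdot v\circ F^n$, and the H\"older seminorms satisfy
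$$
[f_n\cdot v\circ F^n]_\alpha\le2\sup\big(|f_n|\,\|DF^n\|^\alpha\big)[v]_\alpha+C_n\|v\|_\infty .
$$
Apply this to $T_*$ and $T_*^{-1}$ on unstable fields, and to $\mathcal Mv=(v/J)\circ T^{-1}$. The logarithms of their spectral radii on $C^\alpha$ are at most, respectively,
\begin{equation}\label{radii}
\sup_p(\chi^u+\alpha\chi^s),\qquad\sup_p(\alpha-1)\chi^u,\qquad\sup_p(\alpha\chi^s-\chi^u).
\end{equation}

The function $\kappa=V\log\rho$ is globally defined. Invariance of the leaf measures gives
\begin{equation}\label{kappa}
J\cdot\kappa\circ T=\kappa-V\psi,\qquad\hbox{that is,}\qquad\kappa=\mathcal M(\kappa-V\psi).
\end{equation}
By (\ref{radii}), $\kappa=-\sum_{n\ge1}\mathcal M^nV\psi$ is $C^\gamma$ for every $\gamma<\alpha_*$. The same holds for $\rho$ and, by interpolation, for all its $t$-derivatives. Thus {\em (\ref{homest}) holds for every $\gamma<\alpha_*$.}

\medskip
An {\em affine parameter} on an unstable leaf is a primitive $\xi$ of the leaf measure. It is unique up to affine changes, and $T$ is affine in these parameters. A {\em linearising chart} at a fixed point is a chart $(t,s)$ in which $T(t,s)=(\lambda t,\nu s)$, with $\lambda>1>\nu>0$. We scale it so that $[-1,1]^2$ is a small neighbourhood of the point.

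The first lemma measures how the affine parameters change from leaf to leaf. Its proof borrows the interpolation idea of Journ\'e's lemma \cite{Jo}.

\begin{lemma}\label{rough}
Suppose that $\mu$ does not have maximal entropy, and that the fixed point $q$ has a $C^{k+3}$ linearising chart. Then there are $a\ne0$ and, for all large $i$, unstable arcs $W_i=\{(t,w_i(t)):|t|\le1\}$ with affine parameters $\xi_i$ such that, in $C^{k+3}$,
\begin{equation}\label{leaves}
w_i=O(\nu^i),\qquad\xi_i(t)=t+a\lambda^{-i}t^2+O(\lambda^{-2i}).
\end{equation}
\end{lemma}

\begin{proof}
For small $s$, the leaf through $(0,s)$ is locally the graph of a function $w$. Normalise its affine parameter by $\xi(0)=0$ and $\xi'(0)=1$. If $\xi''(0)\ne0$ for some $s$, then $w_i(t)=\nu^iw(\lambda^{-i}t)$ and $\xi_i(t)=\lambda^i\xi(\lambda^{-i}t)$ are as required.

Suppose instead that $\xi''(0)=0$ for all small $s$. Since $\rho$ is proportional to $\xi'(t)\,Vt$ on each leaf, we get $\kappa=V^2t/Vt$ on $\{t=0\}$, and this is Lipschitz. By (\ref{kappa}), $\kappa$ is Lipschitz on every compact arc of $W^s(q)$.

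We claim that $\kappa$ is Lipschitz on $\T^2$. Passing to an iterate, assume that $|J|\ge2$. Let the integer $L$ be a Lipschitz constant of $T^{-1}$, and choose $N\geq1$ with $2^N\ge L$. Differentiating (\ref{kappa}) gives
$$
V^N\kappa=\Big(J^{-N-1}V^N\kappa+\sum_{i<N}f_i\,V^i\kappa+f_N\Big)\circ T^{-1},
$$
where the $f_i$ are Lipschitz. Let $\omega_i$ be the modulus of continuity of the bounded function $V^i\kappa$. Since $\omega_i(L\delta)\le L\omega_i(\delta)$, the first term contributes at most $\frac12\omega_N(\delta)+C\delta$. Hence
\begin{equation}\label{om1}
\omega_N(\delta)\le C\delta+C\sum_{i<N}\omega_i(\delta).
\end{equation}

Given $0<r<1$, choose a compact arc of the dense leaf $W^s(q)$ which meets every unstable arc of length $r$. Let $\phi^t$ be the flow of $V$. For $d(x,x')\le\delta$, with $\delta$ small, put $f(t)=\kappa(\phi^tx)-\kappa(\phi^tx')$. The orbit of $x$ meets the chosen arc at times $t_j\in[2jr,(2j+1)r]$, for $0\le j<N$. The orbit of $x'$ meets a slightly longer arc within $O(\delta)$ of the same points and times. So $|f(t_j)|\le C_r\delta$. Also $|f^{(N)}|\le C\omega_N(\delta)$ on $[0,2Nr]$. Subtracting the Lagrange polynomial at the $t_j$ and using Rolle's theorem bounds $f^{(i)}(0)$, and gives
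$$
\omega_i(\delta)\le C_r\delta+Cr\,\omega_N(\delta)\qquad(i<N),
$$
with $C$ independent of $r$. For small $r$, this and (\ref{om1}) imply $\omega_0(\delta)=O(\delta)$, as claimed.

Now take a Lipschitz $1$-form $\eta_0$ with $\eta_0(V)=\kappa$, and put $\eta_{n+1}=T^*\eta_n+d\psi$. By (\ref{kappa}), $\eta_1-\eta_0$ vanishes on $E^u$, so $\eta_{n+1}-\eta_n=(T^n)^*(\eta_1-\eta_0)$ is exponentially small. Thus $\eta_n$ converges uniformly to a form with $\eta=T^*\eta+d\psi$.

The $2$-form $d\eta_0$ is bounded and has zero integral. By (\ref{phys}) for $T^{-1}$, the forms $d\eta_n=(T^n)^*d\eta_0$ tend weakly to $0$. So $\eta$ is closed, and its cohomology class is fixed by $T^*$. As $T^*$ is hyperbolic on $H^1(\T^2,\mathbb R)$, we have $\eta=dh$ for some function $h$. Then $\psi=h-h\circ T+{\rm const}$, so $\mu$ has maximal entropy, a contradiction.
\end{proof}

The second lemma lets us integrate against weights which do not vanish at the ends of an arc.

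\begin{lemma}\label{sharp}
Let $\B,k$ be as in Proposition \ref{space}, and suppose that $\|g\circ T^n\|_\B\le Cb_n$, where $b_n=(n+1)^r\vartheta^n$. Let the fixed point $p$ have a $C^{k+3}$ linearising chart with $\lambda\vartheta>\max\{\nu,\lambda^{-1}\}$. Put
\begin{equation}\label{vn}
v_n=b_n^{-1}\big(g\circ T^{n+1}-\lambda^{-1}g\circ T^n\big).
\end{equation}
Let $c:[0,1]\to\T^2$ be an unstable arc, parametrised by a $C^{k+2}$ embedding, with endpoints in $W^s(p)$. Let $\tilde c$ be $C^{k+2}$ close to $c$, with endpoints on the same local stable leaves. Then, uniformly in $n$, $\tilde c$ and $\varphi\in C^{k+1}[0,1]$,
$$
\begin{aligned}
\Big|\int_0^1\varphi\cdot v_n\circ\tilde c\,dt\Big|&\le C\|\varphi\|_{C^{k+1}},\\
\Big|\int_0^1\varphi\cdot(v_n\circ\tilde c-v_n\circ c)\,dt\Big|&\le C\|\varphi\|_{C^{k+1}}\|\tilde c-c\|_{C^{k+2}} .
\end{aligned}
$$
\end{lemma}

\begin{proof}
Split $\varphi$ by a partition of unity. The part supported away from the endpoints is handled by Proposition \ref{space}. A fixed iterate of $T$ takes a short end piece into the chart, with its endpoint on $\{t=0\}$. This shifts $n$ by a fixed amount, and the finitely many initial values of $n$ are harmless. Write the piece as a graph on one side of $\{t=0\}$, say $t\ge0$. This reparametrisation uses the extra derivatives in the statement.

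It remains to study
$$
I_n(w,\varphi)=\int_0^1\varphi(t)\,g(T^n(t,w(t)))\,dt
$$
on a bounded subset of $C^k\times C^k$, where $w$ has small slope and $\varphi$ is supported in $[0,\lambda^{-1}]$. We must show that $I_{n+1}-\lambda^{-1}I_n$ and its derivative in $(w,\varphi)$ are $O(b_n)$.

Let $\beta_0$ be smooth, equal to $1$ on $[0,\lambda^{-1}]$ and zero near $[1,\infty)$. Then $\beta(t)=\beta_0(t)-\beta_0(\lambda t)$ is compactly supported in $(0,1)$, and $\beta_0(t)=\sum_{j<n}\beta(\lambda^jt)+\beta_0(\lambda^nt)$. Define
$$
G_0(w,\varphi)=I_0(w,\beta_0\varphi),\qquad G_i(w,\varphi)=I_i(w,\beta\varphi)\quad(i\ge1),
$$
$$
R_j(w,\varphi)=\big(\nu^jw(\lambda^{-j}\,\cdot),\ \varphi(\lambda^{-j}\,\cdot)\big).
$$
A change of variables in each term gives $I_n=\sum_{j=0}^n\lambda^{-j}G_{n-j}\circ R_j$. Hence
$$
I_{n+1}-\lambda^{-1}I_n=G_{n+1}+\sum_{j=0}^n\lambda^{-j-1}\big(G_{n-j}\circ R_{j+1}-G_{n-j}\circ R_j\big).
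$$

Each $G_i$ has $C^2$ norm $O(b_i)$, by Proposition \ref{space} for $i\ge1$ and trivially for $i=0$. The linear maps $R_j$ are uniformly bounded and preserve small slopes. They satisfy $\|R_{j+1}-R_j\|\le C\tau^j$, where $\tau=\max\{\nu,\lambda^{-1}\}$. So the $j$th term has $C^1$ norm at most
$$
C\lambda^{-j}\tau^jb_{n-j}\le Cb_n\big(\tau/(\lambda\vartheta)\big)^j,
$$
which is summable by hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Bthm}]
If $\ell(g)>\chi_+$, then $0<\alpha(g)\le\alpha_*<1$. For $0<\alpha<\alpha(g)$ we have $\sup_p(\chi^u+\alpha\chi^s)<\ell(g)$. Moreover (\ref{decay}) holds with $\gamma=\alpha$ and any $\theta>e^{-\ell(g)}$. By (\ref{radii}), the series (\ref{series}) converges in $C^\alpha$. Together with Theorem \ref{A}, this proves the positive assertions.

Conversely, suppose that $\epsilon\in C^\alpha$ realises $g$, where $0\le\alpha<1$. By Lemmas \ref{thin} and \ref{eqn} there is an unstable field $Y$ satisfying (\ref{Y}), and $Y\in C^\alpha$ by (\ref{radii}). Equation (\ref{Y}) extends to $C^1$ test functions, and the boxes are $C^1$. So on almost every plaque, and by continuity on every unstable arc $[x_0,x_1]$,
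\begin{equation}\label{arc}
\int_{x_0}^{x_1}g\,d\xi=-\big[d\xi(Y)\big]_{x_0}^{x_1}.
\end{equation}
The same holds with $g\circ T^n$ and $T_*^{-n}Y$ in place of $g$ and $Y$. These identities are unaffected if we replace $T$ by an iterate. In the first two steps we assume that $\mu$ does not have maximal entropy.

\medskip\noindent{\it Step 1: $\alpha\le\alpha_*$.}
Otherwise there is a $C^3$ linearisable periodic point $q$ with $\chi^u(q)<\alpha\chi^s(q)$. Pass to an iterate which fixes $q$ with positive eigenvalues, so that $\nu^\alpha<\lambda^{-1}$. Let $h(t)$ be the first component of $Y$ at $(t,0)$. Applying (\ref{arc}) on the leaves (\ref{leaves}) gives
$$
\int_{t_0}^{t_1}g(t,0)(1+2a\lambda^{-i}t)\,dt=-\big[h(t)(1+2a\lambda^{-i}t)\big]_{t_0}^{t_1}+o(\lambda^{-i}).
$$
Hence $h'=-g$ and $(th)'=-tg$, so $h=0$. The same argument applies to $T_*^{-n}Y$. Thus $Y$ vanishes on the dense leaf $W^u(q)$, and so $g=0$, a contradiction.

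\medskip\noindent{\it Step 2: if $\alpha<\alpha_*$, then $\chi^u(p)+\alpha\chi^s(p)\le\ell(g)$ for all periodic $p$.}
Suppose not. Then $\vartheta=e^{-\ell(g)}>0$. Take $\B$, $k$ and $b_n$ from Corollary \ref{spec} with $\theta=\vartheta$. Choose $C^{k+3}$ linearisable periodic points $p,q$ such that
$$
\chi^u(p)+\alpha\chi^s(p)>\ell(g),\qquad\chi^u(p)\ne\ell(g),\qquad\chi^u(q)<\chi^s(q).
$$
Replace $T$ by an iterate fixing $p$ and $q$ with positive eigenvalues, and $\vartheta$ by the same power of $\vartheta$. Part 2 of Corollary \ref{spec} remains true with the same $\B$ and $r$. Since $\alpha<\alpha_*$, the eigenvalues satisfy
$$
\lambda_p\vartheta>\nu_p^\alpha\ge\max\{\nu_p,\lambda_p^{-1}\},\qquad\lambda_p\vartheta\ne1,\qquad\nu_q<\lambda_q^{-1}.
$$
So Lemma \ref{sharp} applies at $p$. With $v_n$ as in (\ref{vn}), we prove the following by induction on $j$.

\begin{quote}
$(H_j)$\quad $\int_cf(\xi)\,v_n\,d\xi\to0$ for every unstable arc $c$ with endpoints in $W^s(p)$ and every polynomial $f$ of degree at most $j$.
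\end{quote}

The field $Z=T_*^{-1}Y-\lambda_p^{-1}Y$ is $C^\alpha$ and vanishes at $p$. So at each point of $W^s(p)$ we have $T_*^{-n}Z=O(\lambda_p^{-n}\nu_p^{n\alpha})=o(b_n)$. By (\ref{arc}), $b_n\int_cv_n\,d\xi=-[d\xi(T_*^{-n}Z)]_{x_0}^{x_1}$. This proves $(H_0)$.

Assume $(H_j)$. First let $c=[t_0,t_1]\times\{0\}$ lie inside the chart at $q$. Let $c_i$ be the arc of the leaf $W_i$ of Lemma \ref{rough} between the local stable leaves of the endpoints of $c$. Parametrising both arcs linearly in $t$, we have $\|c_i-c\|_{C^{k+2}}=O(\nu_q^i)$. By (\ref{leaves}) and Lemma \ref{sharp}, uniformly in $n$,
$$
\begin{aligned}
\int_{c_i}v_n\,d(\xi_i^{j+1})=\int_cv_n\,d(t^{j+1})&+(j+1)\,a\,\lambda_q^{-i}\int_cv_n\,d(t^{j+2})\\
&+O(\nu_q^i+\lambda_q^{-2i}).
\end{aligned}
$$
The coordinate $t=\lim_i\xi_i$ is an affine parameter on $c$. So the first two integrals tend to $0$ as $n\to\infty$, by $(H_j)$. Therefore
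$$
\limsup_{n\to\infty}\Big|\int_cv_n\,d(t^{j+2})\Big|\le C\big((\lambda_q\nu_q)^i+\lambda_q^{-i}\big).
$$
Letting $i\to\infty$ proves $(H_{j+1})$ for $c$.

The property passes from $c$ to $Tc$, because $v_n\circ T=(b_{n+1}/b_n)v_{n+1}$. So it holds for all arcs in $W^u(q)$ with endpoints in $W^s(p)$. Since $W^u(q)$ is dense, any unstable arc with endpoints in $W^s(p)$ is a $C^\infty$ limit of such arcs, with endpoints on the same local stable leaves and with converging affine parameters. Lemma \ref{sharp} then gives $(H_{j+1})$ in general.

Polynomials are dense in $C^{k+1}$, so by Lemma \ref{sharp} we get $\int_c\varphi\,v_n\,d\xi\to0$ for every $\varphi\in C^{k+1}$. Every plaque is contained in one of our arcs. By Proposition \ref{space}, the integrals of $v_n$ over plaques against compactly supported weights bounded in $C^k$ are uniformly bounded. Fubini's theorem in the boxes and dominated convergence now give $v_n\to0$ in $\mathcal D'(\T^2)$.

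For a test function $\varphi$, the finite number $L=\limsup_nb_n^{-1}|\int\varphi\cdot g\circ T^n\,dm|$ therefore satisfies $\vartheta L=\lambda_p^{-1}L$. So $L=0$ for every $\varphi$. This contradicts Corollary \ref{spec} and completes Step 2.

\medskip
Steps 1 and 2 give $\alpha\le\alpha(g)$; if $\alpha=\alpha_*$, apply Step 2 to all smaller exponents. In particular a continuous solution forces $\ell(g)\ge\chi_+$, and a H\"older solution forces $\ell(g)>\chi_+$.

\medskip\noindent{\it Step 3: part 1 when $\mu$ has maximal entropy.}
By Liv\v sic's theorem, $\psi=\chi_++h\circ T-h$ with $h\in C^1$ \cite[Section 19.2]{KH}. The field $Z=e^hV$ satisfies $T_*Z=\pm e^{\chi_+}Z$. By (\ref{kappa}) we have $\kappa=-Vh$, so $\dv Z=0$. Write $Y=(y+{\rm const})Z$ with $\int y\,d\mu=0$. Then $g=-Zy$ by (\ref{arc}). Integrating by parts and using (\ref{phys}),
$$
\Big|\int\varphi\cdot g\circ T^n\,dm\Big|=e^{-n\chi_+}\Big|\int\operatorname{div}_m(\varphi Z)\cdot y\circ T^n\,dm\Big|=o(e^{-n\chi_+}).
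$$
By part 2 of Corollary \ref{spec}, this forces $\ell(g)>\chi_+$.
\end{proof}

\section{Example: a deformation of the cat map}

Both alternatives occur in a single explicit family. It is built from Blaschke factors, following the examples of Slipantschuk, Bandtlow and Just \cite{SBJ}.

For $0\le a<1$, let $\phi(z)=(z+a)/(1+az)$ and define a circle diffeomorphism $h$ by $e^{2\pi ih(x)}=\phi(e^{2\pi ix})$. With $c=(1-a)/(1+a)$ we have $h(0)=0$, $h'(0)=c$ and $c\le h'\le1/c$. Let
$$
T_a(x,y)=\big(x',\ y+h(x')\big),\qquad x'=h(x)+y .
$$
Thus $T_0(x,y)=(x+y,x+2y)$, with unstable eigenvalue $\lambda_0=(3+\sqrt5)/2$.

Writing $A=h'(x)$ and $B=h'(x')$, we have
$$
DT_a=\begin{pmatrix}A&1\\AB&1+B\end{pmatrix},\qquad (DT_a)^{-1}=\frac1A\begin{pmatrix}1+B&-1\\-AB&A\end{pmatrix}.
$$
The first matrix maps the cone $v_1v_2\ge0$ strictly into itself and multiplies $|v_2|$ by at least $1+c$. The second maps the cone $v_1v_2\le0$ strictly into itself, and into the part where $|v_1|\ge c|v_2|$. On that part it multiplies $|v_2|$ by at least $1+c^2$. So every $T_a$ is Anosov, with topological entropy $\log\lambda_0$. By Ruelle's inequality, $\chi_+\ge\log\lambda_0$.

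Let $a>0$. The origin is fixed and has Jacobian $c\ne1$, so $\mu$ is singular \cite[Theorem 4.14]{Bo}. Its unstable eigenvalue is
$$
\lambda_a=\tfrac12\big(1+2c+\sqrt{1+4c^2}\big)<\lambda_0 .
$$
So the unstable exponents are not all equal, and $\mu$ does not have maximal entropy.

If $a$ is small, Corollary \ref{lin} and Theorem \ref{Bthm} show that every nonzero request has exactly one solution. Its H\"older exponent is
$$
\alpha_*\le\frac{\log\lambda_a}{\log(\lambda_a/c)}<1 .
$$

To find obstructions, use the coordinates $z=e^{2\pi ix}$ and $w=e^{2\pi iy}$. In them $T_a(z,w)=(\phi(z)w,\ w\,\phi(\phi(z)w))$ is a holomorphic self-map of the closed bidisc, and $w\circ T_a^n=a^nw+O(w^2)$. By (\ref{phys}), $\int w^j\,d\mu=0$ for $j\ne0$. So every nonzero real trigonometric polynomial $g=\sum_{1\le|j|\le N}g_jw^j$ is a request. If $j\ge1$ is the least index with $g_j\ne0$, comparing Fourier coefficients in $w$ gives
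$$
\int\bar w^{\,j}\cdot g\circ T_a^n\,dm=g_j\,a^{nj}.
$$
Hence $\ell(g)\le N\log(1/a)$. By Theorem \ref{Bthm}, {\em if $a^N>1/\lambda_0$, none of these requests has a solution.} There are then at least $2N$ independent obstructions, so their number tends to infinity as $a\to1$.

\begin{example}
The request $g=\sin(2\pi y)$ has infinitely many smooth solutions when $a=0$. For small $a>0$ it has exactly one solution, which is H\"older but not Lipschitz. For $a>(3-\sqrt5)/2$ it has none.
\end{example}

\begin{remark}
In higher dimensions the condition $\ell(g)>\chi_+$ is sufficient but need not be necessary, even if $\mu$ is singular. For instance, take the product of $T_a$, for small $a>0$, with a high power of $T_0$, and the request $\sin(2\pi y)$ on the first factor. We do not identify the realisable requests exactly in that generality. On $\T^2$, Theorem \ref{Bthm} leaves two questions open: the best exponent when $\mu$ has maximal entropy, and the existence of a continuous, necessarily non-H\"older, solution when $\ell(g)=\chi_+$.
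\end{remark}

\begin{thebibliography}{99}
\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, {\em Gradient flows in metric spaces and in the space of probability measures}, Birkh\"auser, 2005.

\bibitem{Ba} V. Baladi, There are no deviations for the ergodic averages of the Giulietti--Liverani horocycle flows on the two-torus, arXiv:1907.03453.

\bibitem{BT} V. Baladi and M. Tsujii, Anisotropic H\"older and Sobolev spaces for hyperbolic diffeomorphisms, {\em Ann. Inst. Fourier} 57 (2007) 127--154.

\bibitem{Bo} R. Bowen, {\em Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem{DR} G. De Philippis and F. Rindler, On the structure of $\mathcal A$-free measures and applications, {\em Ann. of Math.} 184 (2016) 1017--1039.

\bibitem{FGL} F. Faure, S. Gou\"ezel and E. Lanneau, Ruelle spectrum of linear pseudo-Anosov maps, arXiv:1808.00202.

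\bibitem{FRS} F. Faure, N. Roy and J. Sj\"ostrand, Semi-classical approach for Anosov diffeomorphisms and Ruelle resonances, {\em Open Math. J.} 1 (2008) 35--81.

\bibitem{FG} G. Froyland and S. Galatolo, Optimal linear response for expanding circle maps, arXiv:2310.19191.

\bibitem{FP} G. Froyland and M. Phalempin, Optimal linear response for Anosov diffeomorphisms, arXiv:2504.16532.

\bibitem{GP} S. Galatolo and M. Pollicott, Controlling the statistical properties of expanding maps, arXiv:1603.07762.

\bibitem{GiL} P. Giulietti and C. Liverani, Parabolic dynamics and anisotropic Banach spaces, arXiv:1412.7181.

\bibitem{GL} S. Gou\"ezel and C. Liverani, Banach spaces adapted to Anosov systems, {\em Ergodic Theory Dynam. Systems} 26 (2006) 189--217.

\bibitem{Ha} B. Hasselblatt, Regularity of the Anosov splitting and of horospheric foliations, {\em Ergodic Theory Dynam. Systems} 14 (1994) 645--666.

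\bibitem{Jo} J.-L. Journ\'e, A regularity lemma for functions of several variables, {\em Rev. Mat. Iberoamericana} 4 (1988) 187--193.

\bibitem{KH} A. Katok and B. Hasselblatt, {\em Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.

\bibitem{Kl} B. Kloeckner, The linear request problem, arXiv:1606.02428.

\bibitem{LMM} R. de la Llave, J. M. Marco and R. Moriy\'on, Canonical perturbation theory of Anosov systems and regularity results for the Livsic cohomology equation, {\em Ann. of Math.} 123 (1986) 537--611.

\bibitem{R1} D. Ruelle, Differentiation of SRB states, {\em Comm. Math. Phys.} 187 (1997) 227--241.

\bibitem{R2} D. Ruelle, Positivity of entropy production in nonequilibrium statistical mechanics, {\em J. Statist. Phys.} 85 (1996) 1--23.

\bibitem{Se} G. R. Sell, Smooth linearization near a fixed point, {\em Amer. J. Math.} 107 (1985) 1035--1091.

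\bibitem{Si} K. Sigmund, Generic properties of invariant measures for Axiom A diffeomorphisms, {\em Invent. Math.} 11 (1970) 99--109.

\bibitem{SBJ} J. Slipantschuk, O. F. Bandtlow and W. Just, Resonances for rational Anosov maps on the torus, arXiv:2211.05925.

\bibitem{St} S. Sternberg, On the structure of local homeomorphisms of Euclidean $n$-space, II, {\em Amer. J. Math.} 80 (1958) 623--631.
\end{thebibliography}
\end{document}
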